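\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\te}{\theta}
\newcommand{\ob}{\bar\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pt}{\par\smallskip\noindent$\blacktriangleright$\ }

\begin{document}

\begin{center}
{\Large\bf Hall Conductivities for Arbitrary Confinement\\[1mm]
and Interactions in the Noncommutative Plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the charge and spin Hall conductivities of interacting particles in a
general confining potential on the noncommutative plane, to all orders in the
noncommutative parameter $\te$ and the relaxation time. We first show that the
dipole transitions define a probability measure with four fixed moments. This
gives a closed formula for the complex conductivity at any temperature. Its
relative error is bounded, uniformly and sharply, by one static number that
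vanishes for a harmonic trap. The same moments show that no confined system
has a gap as large as $\hbar^2/m|\te|$, and that the oscillator has the largest
gap at given mean curvature. For a periodic system with density $n$ and gap
$\Delta$ they give $|\sigma_s+ne^2\te/\hbar|<ne^2\hbar/m\Delta$, with optimal
constant. A gap of at least $\hbar^2/m|\te|$ therefore forces a nonzero
quantized Hall or spin Hall conductivity, whatever the potential and the
interactions.
\end{abstract}

\section{Introduction}

An electric field can drive a transverse flow of spin. This spin Hall effect
was proposed by D'yakonov and Perel~\cite{DP} and later observed in
semiconductors~\cite{Kato}, and in insulators it has a quantized
form~\cite{KM}. Chudnovsky~\cite{Chud} described it within the Drude model,
where its size is set by the average Laplacian of the potential.

Coordinates obeying $[x,y]=i\te$ provide a simple model of such transverse
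transport. Hall conductivities on this plane have been computed for free
particles in uniform fields~\cite{DJ,KOS,HM}, and spin Hall conductivities to
first order in $\te$~\cite{DE,MD}. The same algebra describes a parabolic band
with uniform Berry curvature $\te$. There Tan and Devakul~\cite{TD} found that
first-harmonic potentials at integer Berry flux produce Chern numbers opposite
in sign to $\te$; see also~\cite{GZ}. Confined particles were considered by
El Asli, Hou\c{c}a and Jellal~\cite{EHJ}. For independent particles in a
harmonic well, with the effective Lorentz force treated as a perturbation, they
obtained
\begin{equation}\label{old}
\sigma_c=\frac{ne^2\tau}{m_\te},\qquad
\sigma_s\propto\frac{n\tau^2m\omega^2}{\hbar m_\te},\qquad
m_\te=\frac{m}{1+(m\omega\te/2\hbar)^2}.
\end{equation}

Here we allow a general potential, general interactions and any temperature,
and we expand neither in $\te$ nor in $\tau$. There are three results. The
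first, \eqref{canon}--\eqref{err}, gives $\sigma_c+i\sigma_s$ in closed form
with a sharp error bound. The formulas \eqref{old} are its leading terms for a
harmonic well and small $\tau$. The second, \eqref{gap}, is a sharp upper bound
on the gap of every confined system. The third, \eqref{bulk}, places the
quantized Hall conductivity of a gapped periodic system in an interval centred
at $-ne^2\te/\hbar$.

The closest precedent for the last two results is the bound
$\Delta\le2\pi\hbar^2n/m|C|$ of Onishi and Fu~\cite{OF} for Chern number $C$,
which Batra and Feldman~\cite{BF} extended to interacting spin Hall systems. It
assumes commuting coordinates and says nothing at $C=0$. Several of our tools
are also known. The splitting of phase space into two commuting planes appears
in~\cite{DH,NP}. Bounding frequencies and response functions by moments is a
classical method~\cite{BLM,Gordon}, and extremal properties of the oscillator at
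$\te=0$ are studied in~\cite{Pan}. Kohn's theorem~\cite{Kohn,BJH} has a
noncommutative version~\cite{ZH}. A shift of the integrated Berry curvature
analogous to \eqref{shift} is used for Landau subbands in~\cite{Kel}.

The plan is as follows. Section 2 defines the model and section 3 derives the
sum rules. Section 4 introduces the measure of anharmonicity. The
conductivities are obtained in section 5, the gap bound in section 6 and the
bound for periodic systems in section 7. Section 8 treats particular cases,
including those that prove optimality, and section 9 concludes.

\section{Interacting particles in noncommutative space}

We set $\hbar=1$ and restore it in the main results. Consider $N$ particles of
mass $m$, charge $e$ and conserved spins $s_j=\pm1$. Following the
identification of $\te$ with the spin in~\cite{EHJ}, particle $j$ has parameter
$s_j\te$. Star multiplication by a potential amounts to evaluating it, in Weyl
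order, at
\begin{equation}\label{bopp}
\hat x_j=x_j-\tfrac12s_j\te\,p_{jy},\qquad
\hat y_j=y_j+\tfrac12s_j\te\,p_{jx},
\end{equation}
where $\vec r_j=(x_j,y_j)$ and $\vec p_j$ are canonical. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=1}^N\frac{\vec p_j^{\;2}}{2m}
+U(\hat x_1,\hat y_1,\dots,\hat x_N,\hat y_N).
\end{equation}
The real function $U$ contains the confinement and all interactions, including
those between opposite spins. The statistics of the particles will play no
role.

The reflection $(y_j,p_{jy})\to s_j(y_j,p_{jy})$ is canonical and sends
$s_j\hat y_j$ to $y_j+\frac12\te p_{jx}$. It gives every particle the same
parameter $\te$ and replaces $U$ by another real function. Since $U$ is
general, we make this reflection and put $s_j=1$ in \eqref{bopp} from now on.
We need only remember that a sum over particles of $y$-components is weighted
by the spin in the original variables.

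Let $H\psi_a=E_a\psi_a$. The state $\rho_0=\sum_aw_a|\psi_a\rangle\langle\psi_a|$
is either the Gibbs state at inverse temperature $\beta$ or the uniform mixture
of ground states. We call the system \emph{confined} if the following hold.
\begin{itemize}
\item $U$ and each of its derivatives are $O(1+|r|^k)$ for one fixed $k$.
\item $H$ has discrete spectrum, bounded below, and an orthonormal basis of
Schwartz eigenfunctions.
\item $\sum_aw_a\|O\psi_a\|^2<\infty$ for every polynomial $O$ in the
$\vec r_j,\vec p_j$.
\end{itemize}
These conditions justify the commutators and sums below. They hold, for
example, if $U$ is a positive definite quadratic form plus any function that is
bounded together with all its derivatives. In that case the quadratic part
$H_0$ is a positive definite oscillator. The remainder and its repeated
commutators with $\vec r_j,\vec p_j$ are bounded, by the
Calder\'on--Vaillancourt theorem. Hence corresponding powers of $H$ and $H_0$
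have equivalent graph norms, and the eigenvalues of $H$ and $H_0$ differ by a
bounded amount.

We introduce the time $t=m\te$ and the complex operators
\begin{equation}
P=P_1+iP_2=\sum_j(p_{jx}+ip_{jy}),\qquad
Z=\sum_j(x_j+iy_j)-\frac{i\te}{2}P,\qquad
D_\lambda=Z+i\lambda\te P .
\end{equation}
Then $D_{1/2}=\sum_j(x_j+iy_j)$ is the canonical dipole, whose velocity defines
the current in~\cite{EHJ}. The operator $D_1=\sum_j(\hat x_j+i\hat y_j)$ is the
dipole that couples to a uniform field through the star product. We treat both.
A direct computation gives
\begin{equation}\label{comm}
[D_\lambda,D_\lambda^\dagger]=2N(2\lambda-1)\te,\qquad
[P,Z^\dagger]=-2iN,\qquad [P,P^\dagger]=0 .
\end{equation}
The useful property of $Z=D_0$ is that it commutes with every $\hat x_j$ and
$\hat y_j$, and therefore with $U$. Writing $\nabla_1=\sum_j\partial_{x_j}$ and
$\nabla_2=\sum_j\partial_{y_j}$, we have
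\begin{equation}\label{eom}
[H,Z]=-\frac{i}{m}P,\qquad [H,P]=iF,\qquad
[F,P^\dagger]=i(\nabla_1^2+\nabla_2^2)U ,
\end{equation}
where $F=F_1+iF_2$, $F_k=\nabla_kU$, and derivatives of $U$ are evaluated at
\eqref{bopp}.

\section{Transition spectrum and sum rules}

Put $\nu=\nu_{ab}=E_b-E_a$ and $O_{ab}=\langle\psi_a|O|\psi_b\rangle$. The matrix
elements of \eqref{eom} give
\begin{equation}\label{me}
P_{ab}=-im\nu Z_{ab},\qquad F_{ab}=m\nu^2Z_{ab},\qquad
(D_\lambda)_{ab}=(1+\lambda t\nu)Z_{ab}.
\end{equation}
All these operators are thus described by one measure on the real line,
\begin{equation}\label{mu}
\mu=\frac{m}{2N}\sum_{a,b}(w_a-w_b)\,\nu_{ab}\,|Z_{ab}|^2\,\delta_{\nu_{ab}},
\qquad M_k=\int\nu^k\,d\mu .
\end{equation}
Here and below, pairs with $w_a=w_b$ are omitted. The measure is positive
because $w_a$ decreases with $E_a$, and it has no mass at $\nu=0$. The two signs
of $\nu$ correspond to the two circular polarizations.

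For two operators $O,O'$ one has
$\langle[O,O'^\dagger]\rangle=\sum_{a,b}(w_a-w_b)O_{ab}\overline{O'_{ab}}$.
Combining this with \eqref{comm}--\eqref{me}, we find
\begin{equation}\label{sum}
\begin{aligned}
M_{-1}&=\frac{m}{2N}\langle[Z,Z^\dagger]\rangle=-t, &
M_0&=\frac{i}{2N}\langle[P,Z^\dagger]\rangle=1,\\
M_1&=\frac{1}{2Nm}\langle[P,P^\dagger]\rangle=0,\qquad &
M_2&=\frac{-i}{2Nm}\langle[F,P^\dagger]\rangle=\ob^2,
\end{aligned}
\end{equation}
where
\begin{equation}\label{ob}
\ob^2=\frac{\langle(\nabla_1^2+\nabla_2^2)U\rangle}{2Nm}.
\end{equation}
So $\mu$ is a probability measure and $\ob^2>0$. Three of the four moments do
not depend on $U$ or on the temperature. For a one-body potential $V$ and
translation invariant forces between equal spins, $2m\ob^2$ is the mean
Laplacian of $V$ per particle.

\section{Effective force and anharmonicity}

The moment $M_{-2}$ is finite because
\begin{equation}\label{wb}
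0\le\frac{w_a-w_b}{\nu_{ab}}\le\frac{\beta}{2}(w_a+w_b).
\end{equation}
At zero temperature this holds with $\beta$ replaced by $2/\Delta$, where
$\Delta$ is the gap above the ground level. The static polarizability per
particle, averaged over the two directions, is
\begin{equation}\label{alpha}
\alpha=\frac{e^2}{2N}\sum_{a,b}\frac{w_a-w_b}{\nu_{ab}}|(D_1)_{ab}|^2
=\frac{e^2}{m}\int\frac{(1+t\nu)^2}{\nu^2}\,d\mu
=\frac{e^2}{m}(M_{-2}-t^2).
\end{equation}
We define the \emph{anharmonicity} by
\begin{equation}\label{A}
\A=\frac{m\ob^2\alpha}{e^2}-1=\ob^2(M_{-2}-t^2)-1 .
\end{equation}

To see what $\A$ measures, subtract from $F$ a harmonic term of arbitrary
frequency $\omega$ and set $R=R_1+iR_2=F-m\omega^2D_1$. By \eqref{me} and
\eqref{sum},
\begin{equation}\label{R}
\frac{1}{2Nm}\sum_{a,b}\frac{w_a-w_b}{\nu_{ab}}|R_{ab}|^2
=\int\Big(\nu-\omega^2\frac{1+t\nu}{\nu}\Big)^2d\mu
=\ob^2-2\omega^2+\frac{\omega^4}{\ob^2}(1+\A).
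\end{equation}
Let $q(\nu)=\nu^2-t\ob^2\nu-\ob^2$. The sum rules, and \eqref{R} at
$\omega=\ob$, give
\begin{equation}\label{q}
\int q\,d\mu=0,\qquad \int\frac{q}{\nu}\,d\mu=0,\qquad
\int\frac{q^2}{\nu^2}\,d\mu=\ob^2\A .
\end{equation}
In particular $\A\ge0$. The minimum of the right side of \eqref{R} over $\omega$
is $\ob^2\A/(1+\A)$. Using \eqref{wb} we conclude that, for every $\omega$,
\begin{equation}\label{Avar}
\frac{\A}{1+\A}\le\frac{\beta}{2Nm\ob^2}
\left(\operatorname{Var}R_1+\operatorname{Var}R_2\right).
\end{equation}
Thus $\A$ is controlled by the equilibrium fluctuations of the anharmonic part
of the total force.

\section{Hall conductivities}

We apply a field $E=E_1+iE_2$ and describe relaxation in the standard
way~\cite{BES}:
\begin{equation}\label{rta}
H_E=H-\frac e2\big(\bar ED_\lambda+ED_\lambda^\dagger\big),\qquad
\dot\rho=-i[H_E,\rho]-\gamma(\rho-\rho_0),\qquad\gamma=\frac1\tau .
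\end{equation}
With a reference area $S$ and $n=N/S$, the stationary current is
$j_1+ij_2=(e/S)\Tr(\rho\,i[H_E,D_\lambda])$. To first order
$j_k=\sum_l\sigma_{kl}E_l$. The same coefficients describe the closed system in
a field that grows exponentially at the rate $\gamma$. The coefficient of $E$,
as opposed to $\bar E$, in $j_1+ij_2$ is
\begin{equation}\label{def}
\sigma=\sigma_c+i\sigma_s,\qquad
\sigma_c=\tfrac12(\sigma_{11}+\sigma_{22}),\qquad
\sigma_s=\tfrac12(\sigma_{21}-\sigma_{12}).
\end{equation}

In the original variables $\sigma_{11}$ is the charge conductivity and
$\sigma_{21}$ is the spin Hall conductivity. The coefficients $\sigma_{22}$ and
$\sigma_{12}$ are the responses to a field acting oppositely on the two spins.
For an isotropic system without forces between opposite spins, as
in~\cite{EHJ}, $\sigma_c=\sigma_{11}$ and $\sigma_s=\sigma_{21}$. In general our
results concern the averages \eqref{def}. If all spins are up, $\sigma_s$ is the
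ordinary Hall conductivity.

The part of the stationary solution of \eqref{rta} proportional to $E$ is
\[
(\rho_1)_{ba}=\frac{ieE}{2}\,\frac{w_a-w_b}{\gamma+i\nu_{ab}}\,
\overline{(D_\lambda)_{ab}} .
\]
The current operator also has a term linear in $E$, fixed by \eqref{comm}.
Together they give
\begin{align}
\sigma&=\frac{e^2}{2S}\sum_{a,b}(w_a-w_b)
\frac{\nu_{ab}|(D_\lambda)_{ab}|^2}{\gamma+i\nu_{ab}}+ine^2(2\lambda-1)\te
\label{kubo}\\
&=\frac{ne^2}{m}\left[\int\frac{(1+\lambda t\nu)^2}{\gamma+i\nu}\,d\mu
+i(2\lambda-1)t\right].\label{kubo2}
\end{align}
Writing $1+\lambda t\nu=(1+i\lambda t\gamma)-i\lambda t(\gamma+i\nu)$ and using
$M_0=1$, $M_1=0$, we get
\begin{equation}\label{K}
\int\frac{(1+\lambda t\nu)^2}{\gamma+i\nu}\,d\mu
=\tau-(1+i\lambda t\gamma)^2(\tau-K),\qquad K=\int\frac{d\mu}{\gamma+i\nu}.
\end{equation}

It remains to evaluate $K$. Put
\begin{equation}\label{Q}
Q=1+\ob^2\tau^2+it\ob^2\tau,\qquad q_0=q(i\gamma)=-\gamma^2Q .
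\end{equation}
The factorizations $q_0-q(\nu)=i(\gamma+i\nu)(\nu+i\gamma-t\ob^2)$ and
$\nu q_0-i\gamma q(\nu)=(\gamma+i\nu)(i\ob^2-\gamma\nu)$ yield the identity
\begin{equation}
\frac{1}{\gamma+i\nu}=\frac{i(\nu+i\gamma-t\ob^2)}{q_0}
+\Big(\frac{i\ob^2}{\nu}-\gamma\Big)\frac{q(\nu)}{q_0^2}
+\frac{\gamma}{q_0^2}\,\frac{q(\nu)^2}{\nu^2}\,\frac{i\nu}{\gamma+i\nu}.
\end{equation}
The first term integrates to $\tau-\tau^3\ob^2/Q$. The second integrates to zero
by \eqref{q}. For the third, let $u$ be the mean of $i\nu/(\gamma+i\nu)$ in the
probability measure $q^2d\mu/(\nu^2\ob^2\A)$, with $u=0$ if $\A=0$. Since
$i\nu/(\gamma+i\nu)$ lies on the circle with diameter $[0,1]$, we obtain
\begin{equation}
\tau-K=\tau^3\ob^2\Big(\frac1Q-\frac{\A u}{Q^2}\Big),\qquad
\big|u-\tfrac12\big|\le\tfrac12 .
\end{equation}

We now substitute in \eqref{kubo2} and \eqref{K}. Define
$m_\te=m/(1+\ob^2t^2/4)$, which is the mass in \eqref{old} with $\omega$ replaced
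by $\ob$. Then $\ob^2(\tau+it/2)^2=Q-m/m_\te$ and
$\ob^2(\tau+it)^2=(1+it/\tau)(Q-1)$. This proves our first result. \emph{For
every confined system and all $\te$, $\tau$ and temperatures, with
$t=m\te/\hbar$,}
\begin{align}
\sigma&=\sigma_{\rm osc}\Big[1+\A u\Big(\frac{m_\te}{m}-\frac1Q\Big)\Big], &
\sigma_{\rm osc}&=\frac{ne^2\tau}{m_\te Q} &&(\lambda=\tfrac12),\label{canon}\\
\sigma&=\sigma_{\rm osc}\Big[1+\A u\Big(1-\frac1Q\Big)\Big], &
\sigma_{\rm osc}&=\frac{ne^2(\tau+it)}{mQ} &&(\lambda=1).\label{star}
\end{align}
Because $\operatorname{Re}Q\ge1$, the number $1/Q$ lies in the disc with diameter
$[0,1]$, as do $m_\te/m$ and $1$. The factors in round brackets therefore have
modulus at most one, and in both cases
\begin{equation}\label{err}
\boxed{\;|\sigma_c+i\sigma_s-\sigma_{\rm osc}|\le\A\,|\sigma_{\rm osc}|\;}
\end{equation}
We add three comments.

\pt The bound is sharp. As $\tau\to\infty$ we have $1/Q\to0$ and, if $\A>0$,
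$u\to1$ by dominated convergence. Hence for $\lambda=1$ \emph{every} confined
system satisfies $\sup_\tau|\sigma/\sigma_{\rm osc}-1|=\A$.

\pt For $\lambda=\frac12$ the real part of \eqref{kubo2} is
\begin{equation}
\sigma_c=\frac{ne^2\tau}{m}\int\frac{(1+t\nu/2)^2}{1+\nu^2\tau^2}\,d\mu
\le\frac{ne^2\tau}{m_\te},
\end{equation}
and the ratio of the two sides tends to one as $\tau\to0$. The charge
conductivity in \eqref{old} is thus an upper bound, and the exact small-$\tau$
behaviour, for all potentials and interactions.

\pt The imaginary part gives, again for $\lambda=\frac12$,
\begin{equation}\label{small}
\sigma_s=-\frac{ne^2\tau^2}{m}\Big(t\ob^2+\frac{t^2}{4}M_3\Big)+O(\tau^4),
\qquad M_3=-\frac{i\langle[F_1,F_2]\rangle}{Nm}.
\end{equation}
The first term has the form found in~\cite{Chud}. The second combines with it
into a factor $1/m_\te$ when $M_3=t\ob^4$, as happens in a harmonic well.

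\section{Bound on the energy gap}

At zero temperature $\mu$ is supported in $|\nu|\ge\Delta$. For every real $c$,
\eqref{sum} and \eqref{A} then imply
\begin{equation}\label{pos}
0\le\int\Big(1-\frac{\Delta^2}{\nu^2}\Big)(\nu-c)^2d\mu
=\ob^2-\Delta^2-2ct\Delta^2
+c^2\Big[1-t^2\Delta^2-(1+\A)\frac{\Delta^2}{\ob^2}\Big].
\end{equation}
Set $X=\Delta^2/\ob^2$ and $Y=|t|\Delta$, and choose $c=\pm\ob^2/\Delta$ with
$ct\ge0$. After multiplication by $X/\ob^2$ the right side becomes
$1-(X+Y)^2-\A X$. This is our second result. \emph{Every confined system obeys}
\begin{equation}\label{gap}
\boxed{\;\Big(\frac{\Delta^2}{\hbar^2\ob^2}+\frac{m|\te|\Delta}{\hbar^2}\Big)^2
+\A\,\frac{\Delta^2}{\hbar^2\ob^2}\le1,
\qquad\text{and hence}\qquad\Delta<\frac{\hbar^2}{m|\te|}\;}
\end{equation}

On the ordinary plane a tight trap gives an arbitrarily large gap. For
$\te\ne0$ no trap and no interaction can do so. The inequality also ties the gap
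to transport, since the relative error in \eqref{err} is at most
$[1-(X+Y)^2]/X$. In particular, a system with $X+Y=1$ has the conductivity
$\sigma_{\rm osc}$ for all $\tau$.

\section{Quantized Hall conductivity}

Only the sum rule for $M_{-1}$ changes when the confinement is removed. Let $U$
be smooth and $L$-periodic in every coordinate, and put the particles on the
torus of area $S=L^2$. This includes interacting crystals and disordered
samples. Let $H(\kappa)$ be obtained from $\vec p_j\to\vec p_j+\vec\kappa$ in both
\eqref{bopp} and \eqref{H}. In the original variables this is a charge twist
along $x$ and a spin twist along $y$, as in~\cite{Sheng}.

Assume that for every $\kappa$ the lowest $d$ levels lie at least $\Delta>0$ below
the others. Give them the weights $w_a=1/d$, let $\Pi$ be their projector, and
let $\Omega=i\Tr\Pi[\partial_1\Pi,\partial_2\Pi]$ be the Berry curvature, where
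$\partial_k=\partial/\partial\kappa_k$. First order perturbation theory gives, for
any smooth family of Hamiltonians,
\begin{equation}\label{berry}
\sum_{a,b}(w_a-w_b)\frac{|v_{ab}|^2}{\nu_{ab}^2}=-\frac{2\Omega}{d},
\qquad v=(\partial_1+i\partial_2)H(\kappa).
\end{equation}
For our family $v$ is the canonical velocity. On the torus the Kubo formula is
\eqref{kubo} at $\lambda=\frac12$, with $|v_{ab}|^2$ in place of
$\nu_{ab}^2|(D_{1/2})_{ab}|^2$. Denote by $\langle\cdot\rangle_\kappa$ the average
over $[0,2\pi/L]^2$. In the limit $\tau\to\infty$ the averaged Hall conductivity
is
\begin{equation}
\sigma_s=\frac{e^2\langle\Omega\rangle_\kappa}{Sd}=\frac{e^2}{2\pi}\frac{C}{d},
\end{equation}
where the integer $C$ is the Chern number of $\Pi$~\cite{TKNN,NTW}.

To recover the sum rules we remove $\kappa$ from the potential by a translation:
\begin{equation}
H(\kappa)=W\tilde H(\kappa)W^\dagger,\qquad
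\tilde H(\kappa)=\sum_j\frac{(\vec p_j+\vec\kappa)^2}{2m}+U,\qquad
W=e^{\frac{i\te}{2}(\kappa_1P_2-\kappa_2P_1)} .
\end{equation}
Here $U$ and $P$ are the untwisted operators. The traced Berry connection of $H$
exceeds that of $\tilde H$ by
$i\Tr(\tilde\Pi W^\dagger\vec\partial W)
=\frac\te2(-\Tr\tilde\Pi P_2,\Tr\tilde\Pi P_1)$.
The sum $\mathcal E(\kappa)$ of the lowest $d$ levels is smooth and periodic, and
the Hellmann--Feynman theorem gives
$\Tr\tilde\Pi P_k=m\,\partial_k\mathcal E-Nd\kappa_k$. Taking the curl and then the
average, we find
\begin{equation}\label{shift}
\Omega=\tilde\Omega+\frac{m\te}{2}(\partial_1^2+\partial_2^2)\mathcal E-Nd\te,
\qquad
\frac{\langle\tilde\Omega\rangle_\kappa}{Nd}=\te+\frac{\sigma_s}{ne^2}\equiv\te_* .
\end{equation}

Now define, in the eigenbasis of $\tilde H(\kappa)$, the positive measure
\begin{equation}
\mu_\kappa=\frac{1}{2Nm}\sum_{a,b}(w_a-w_b)\frac{|P_{ab}|^2}{\nu_{ab}}\,
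\delta_{\nu_{ab}},\qquad\mu=\langle\mu_\kappa\rangle_\kappa .
\end{equation}
It is supported in $|\nu|\ge\Delta$, and its moments are as follows.
\begin{itemize}
\item The velocity of $\tilde H$ has off-diagonal elements $P_{ab}/m$. Hence
\eqref{berry} and \eqref{shift} give $M_{-1}=-m\te_*$.
\item Second order perturbation theory gives
$(\partial_1^2+\partial_2^2)\mathcal E=(2Nd/m)[1-\mu_\kappa(\mathbb R)]$. The left
side averages to zero, so $M_0=1$.
\item The proofs of $M_1=0$ and $M_2=\ob^2$ involve only $P$ and $F$ and are
unchanged, with \eqref{ob} averaged over $\kappa$.
\end{itemize}
These are the sum rules \eqref{sum} with $t$ replaced by $m\te_*$. If $\A$ is
defined by the last expression in \eqref{A}, the relations \eqref{q} and
\eqref{pos} use only the sum rules and the support of $\mu$. So $\A\ge0$ and
$X+m|\te_*|\Delta\le1$. This is our third result. \emph{Every gapped periodic
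system obeys}
\begin{equation}\label{bulk}
\boxed{\;\Big|\sigma_s+\frac{ne^2\te}{\hbar}\Big|\le
\frac{ne^2\hbar}{m\Delta}\Big(1-\frac{\Delta^2}{\hbar^2\ob^2}\Big),
\qquad\text{and hence}\qquad
\Big|\frac Cd+2\pi n\te\Big|<\frac{2\pi\hbar^2n}{m\Delta}\;}
\end{equation}
It has the following consequences.

\pt If $\Delta\ge\hbar^2/m|\te|$, then $C\ne0$ and its sign is opposite to that of
$\te$. If $\Delta\ge4\pi\hbar^2nd/m$, then $C$ is the integer nearest to
$-2\pi nd\te$. Neither conclusion requires any knowledge of $U$.

\pt Free particles have the Hall conductivity $+ne^2\te/\hbar$, which is the last
term of \eqref{kubo} at $\lambda=1$. The interval \eqref{bulk} is centred at the
opposite value. Such a reversal is known from side-jump scattering~\cite{NL} and
from the single-particle examples of~\cite{TD}. Here it holds for every state
with a large enough gap, including fractional ones.

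\pt At $\te=0$ the second inequality is the bound of~\cite{OF,BF}. For $\te\ne0$,
applying their argument to the canonical current would replace $m$ by $m_\te$.
The resulting bound weakens as $\ob$ grows and is still empty at $C=0$. In
\eqref{bulk} the bare mass remains and the Chern number is shifted.

\section{Interesting cases}

\noindent$\blacktriangleright$ \emph{Harmonic well.} Take the potential
$m\omega^2r^2/2$ and any translation invariant interaction between equal spins.
Then $R=0$ and $\ob=\omega$, so $\A=0$ by \eqref{Avar}, in agreement with Kohn's
theorem. Equation \eqref{canon} gives exactly
\begin{equation}
\sigma_c=\frac{ne^2\tau}{m_\te}\,\frac{1+\omega^2\tau^2}{|Q|^2},\qquad
\sigma_s=-\frac{ne^2\tau^2m\omega^2\te}{\hbar m_\te|Q|^2},
\end{equation}
where $|Q|^2=(1+\omega^2\tau^2)^2+(m\te\omega^2\tau/\hbar)^2$. As $\tau\to0$ we
recover \eqref{old}. The constant in $\sigma_s$ is different in~\cite{EHJ}, where
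one factor $\te$ is kept in a vector product and the prefactor is $e/4$ instead
of $-e^2$.

For one particle the spectrum found in~\cite{EHJ} has the gap
$\Delta=\sqrt{\omega^2+t^2\omega^4/4}-|t|\omega^2/2$. It satisfies $X+Y=1$ and
tends to $1/m|\te|$ as $\omega\to\infty$. Both inequalities in \eqref{gap} are
therefore optimal.

\pt \emph{Anharmonic wells.} Add to the previous system a term $gU_1$, with $U_1$
and its derivatives bounded. It may be a deformation of the well or a force
between opposite spins. At fixed $N$, $\te$ and $\beta<\infty$, \eqref{Avar} gives
$\A=O(g^2)$. The whole first order effect on $\sigma$ is then the replacement
$\omega\to\ob$, uniformly in $\tau$. For an elliptic well with frequencies
$\omega_1,\omega_2$ one has $\alpha=e^2(\omega_1^{-2}+\omega_2^{-2})/2m$, so that
$\A=(\omega_1^2-\omega_2^2)^2/4\omega_1^2\omega_2^2$.

\pt \emph{Saturation of \eqref{bulk}.} We show that its constant cannot be lowered
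for any $\te>0$ and any $C=-\ell$, $\ell=0,1,2,\dots$ We use the known mechanism of
Landau levels in reciprocal space~\cite{CM,POC}, with lattice-sampled Landau
states as in~\cite{KapM} and the flux periodicity noted in~\cite{TD}.

Take $N=d=1$ and choose $S$ so that $2\pi\te/S=\ell+\eta$ with $0<\eta<\frac14$.
Label plane waves by $\zeta\in\mathbb Z+i\mathbb Z$. The kinetic term of $\tilde H$
is $T=(2\pi^2/mS)|\zeta+k|^2$, with $k=L(\kappa_1+i\kappa_2)/2\pi$. By
\eqref{bopp}, a potential with Fourier coefficients $U_\xi$ has the matrix
\begin{equation}\label{mat}
U_{\zeta-\zeta'}\,e^{-i\pi(\ell+\eta)\,\zeta\times\zeta'},\qquad
\zeta\times\zeta'=\zeta_1\zeta_2'-\zeta_2\zeta_1' .
\end{equation}

Consider the Fock space of entire functions with
$\|f\|^2=\int|f|^2e^{-\pi\eta|z|^2}d^2z$, and the sampling map
$(\Lambda f)(\zeta)=f(\zeta)e^{-\pi\eta|\zeta|^2/2}$. We estimate it by Poisson
summation, as is usual for Gabor frames~\cite{TO}. This writes
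$\Lambda^\dagger\Lambda$ as the sum over $\xi\in\mathbb Z^2$ of the compressions of
$e^{2\pi i\xi\cdot z}$ to Fock space. Each compression is $e^{-\pi|\xi|^2/2\eta}$
times a unitary, and the term $\xi=0$ is the identity. Therefore
\begin{equation}\label{frame}
(1-\delta)\|f\|^2\le\|\Lambda f\|^2\le(1+\delta)\|f\|^2,\qquad
\delta=\sum_{\xi\ne0}e^{-\pi|\xi|^2/2\eta}<1 .
\end{equation}
The same holds for $(z+k)f$, with infinite values allowed. To see this, apply
\eqref{frame} with $\eta'>\eta$ and let $\eta'$ decrease to $\eta$.

The operator $\Lambda\Lambda^\dagger$ has the matrix
$\eta\,e^{-\pi\eta|\zeta-\zeta'|^2/2}e^{-i\pi\eta\,\zeta\times\zeta'}$ and its spectrum
lies in $\{0\}\cup[1-\delta,1+\delta]$. The projector $\Pi_0$ on the range of
$\Lambda$ is a contour integral of its resolvent. It commutes with the same
magnetic translations, so its matrix has the form
$h(\zeta-\zeta')e^{-i\pi\eta\,\zeta\times\zeta'}$. The function $h$ decays
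exponentially, because conjugation by a weak exponential weight changes
$\Lambda\Lambda^\dagger$ only slightly in norm.

Let $\chi(\zeta)=(-1)^{\ell\zeta_1\zeta_2}$, so that
$\chi(\zeta)\chi(\zeta')\chi(\zeta-\zeta')=(-1)^{\ell\,\zeta\times\zeta'}$. For $g>0$
the coefficients
\begin{equation}
U_\xi=g\,\chi(\xi)\,[\delta_{\xi0}-h(\xi)]
\end{equation}
define a real smooth periodic potential, and \eqref{mat} gives
$\chi\tilde H\chi=T+g(1-\Pi_0)$.

By \eqref{frame}, the Rayleigh quotient of $T$ at $\Lambda f$ is within a factor
$b=(1+\delta)/(1-\delta)$ of $(2\pi^2/mS)\|(z+k)f\|^2/\|f\|^2$. The latter belongs
to a displaced oscillator with levels $\Delta_0,2\Delta_0,\dots$, where
$\Delta_0=2\pi/mS\eta$. So the lowest level of $\tilde H$ is at most $b\Delta_0$ for
all $g$ and $\kappa$.

For any $c<2\Delta_0/b$, the second level exceeds $c$ for all $\kappa$ once $g$ is
large. Otherwise there would be a sequence $g\to\infty$, with $\kappa$ convergent,
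and two-dimensional subspaces on which the energy is at most $c$. Bounded kinetic
energy gives compactness. A subsequence would then converge to a two-dimensional
subspace of the range of $\Pi_0$ on which $T\le c$, contradicting the min--max
principle.

Since $b\to1$ as $\eta\to0$, for any $0<\varepsilon<\frac12$ we can choose $\eta$
and $g$ so that $\Delta\ge(1-\varepsilon)\Delta_0$. Then \eqref{bulk} reads
\begin{equation}
|C+\ell+\eta|<\frac{2\pi}{mS\Delta}\le\frac{\eta}{1-\varepsilon}<\frac12 .
\end{equation}
This forces $C=-\ell$, and the left side equals $\eta$. The bound is therefore
attained up to the factor $1-\varepsilon$.

\section{Conclusion}

On the noncommutative plane one collective coordinate commutes with all
potentials and interactions. Its transitions define a probability measure, and
we derived our results from four moments of that measure.

For confined systems the complex conductivity equals that of an oscillator of
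frequency $\ob$, up to a relative error at most $\A$, for all $\te$, relaxation
times and temperatures. The Drude formulas \eqref{old} appear as the harmonic,
small-$\tau$ limit. The relaxation time remains a phenomenological parameter.
Since the error bound refers to $\sigma_c+i\sigma_s$, it need not fix the sign of
$\sigma_s$ when the Hall angle is smaller than $\A$.

The same moments limit the gap of any confined system, and of any periodic
system with $C=0$, to less than $\hbar^2/m|\te|$. Larger gaps do occur, but only
with a nonzero quantized Hall or spin Hall conductivity, which lies within
$ne^2\hbar/m\Delta$ of $-ne^2\te/\hbar$. Explicit potentials show that the
constants in both bounds are optimal.

\end{document}
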